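\documentclass[letterpaper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage{theorem,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{change}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bs}{\backslash}
\newcommand{\p}{\mathfrak p}
\newcommand{\OF}{{\mathfrak o}}
\newcommand{\F}{\mathfrak F}
\newcommand{\eps}{\epsilon}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\K}[1]{{\rm K}(\p^{#1})}
\newenvironment{proof}{\vspace{1ex}\noindent\emph{Proof.}\hspace{0.5em}}
  {\hspace*{\fill}\rule{1ex}{1ex}\vspace{2ex}}
\newenvironment{bsmallmatrix}{\left[\begin{smallmatrix}}{\end{smallmatrix}\right]}

\newtheorem{lemma}{Lemma.}[section]
\newtheorem{theorem}[lemma]{Theorem.}
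\newtheorem{proposition}[lemma]{Proposition.}
\newtheorem{remark}[lemma]{Remark.}

\begin{document}

\begin{center}
{\bf\Large A short proof that paramodular newforms take large values}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Pitale, Saha and Schmidt proved that an $L^2$-normalized generic paramodular newform of conductor $N$, with simple supercuspidal ramification and a discrete series at infinity, attains values of size $N^{1/2-\eps}$ on a fixed compact set. We give a short proof that uses no structure theory of supercuspidal representations. Its local part consists of a matrix identity, the triangle inequality and Fourier inversion.

With one further limiting argument, the proof applies to newforms of every conductor.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
Let $U$ be the unipotent radical of the Borel subgroup of $\GSp_4$. The supremum of a cusp form $\phi$ on $U(\Q)\bs U(\A)$ is at least the absolute value of its Whittaker coefficient $W_\phi(1)$. A formula conjectured by Lapid and Mao \cite{LM}, and proved in the tempered case by Furusawa and Morimoto \cite{FM}, expresses $|W_\phi(1)|^2/\langle\phi,\phi\rangle$ through an adjoint $L$-value and local Whittaker integrals $J_0(\phi_v)$ of matrix coefficients. To exhibit large values of a paramodular newform, it is therefore enough to bound $J_0$ from below on local newvectors.

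For squarefree conductor, the required information is contained in the Petersson norm formula of Chen and Ichino \cite{CI}; see \cite{As} for an application to density theorems. Pitale, Saha and Schmidt \cite{PSS} treated simple supercuspidal representations. They determine the conductor, locate the newvector in a compactly induced model, and split its support into four families of cosets. This expresses the matrix coefficient on $U$ through exponential sums, some of hyper-Kloosterman type, which they integrate to obtain $J_0=q^5(1-q^{-2})^{-2}$. Their large values theorem \cite[Thm.~1.1]{PSS} rests on this computation, and we know of no other proof of it.

\subsection{Local results}
We show that the order of magnitude of $J_0$ can be found without any model of the representation.

\begin{theorem}[Propositions \ref{p:sc} and \ref{p:general}]
Let $F$ be a $p$-adic field with residue field of order $q$. Let $\pi$ be an irreducible, generic representation of $\GSp_4(F)$ with trivial central character and conductor exponent $n\ge1$, and let $v$ be a newvector. If $\pi$ is supercuspidal, then $J_0(v)\ge q^n/16$. If $\pi$ is tempered, then $J_0(v)\ge(1-q^{-1/2})^8q^n/16$.
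\end{theorem}

The idea is to integrate the matrix coefficient $\Phi$ of the unit vector $v$ over the Heisenberg subgroup of $U$ first. Paramodular invariance makes almost everything cancel, and what remains is $q^n(1-\Phi(h_0))$ for a single element $h_0$. The value $\Phi(h_0)$ cannot be close to $1$, since otherwise an average of translates of $v$ would give a non-zero vector of lower level. Fourier inversion handles the last variable of $U$.

Two of the devices are borrowed. The use of the triangle inequality along a bounded product of subgroups is familiar from estimates for Kazhdan constants \cite{Shalom}. The Fourier inversion is the one behind the inner product formula in the Kirillov model, as in the treatment of $\GL_n$ in \cite{LM}.

\subsection{Large values of paramodular newforms}
The local bound has the following global consequence.

\begin{theorem}\label{t:main}
Let $\pi\simeq\otimes_v\pi_v$ be a globally generic, irreducible, unitary, cuspidal automorphic representation of $\GSp_4(\A)$ with trivial central character and conductor $N$, such that $\pi_\infty$ is in the discrete series. Let $\phi\in\pi$ be a paramodular newform of level $N$ whose archimedean component is a lowest weight vector. Then
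\[
 \sup_{g\in U(\Q)\bs U(\A)}\frac{|\phi(g)|}{\langle\phi,\phi\rangle^{1/2}}\gg_{\pi_\infty,\eps}N^{1/2-\eps}.
\]
\end{theorem}

When every ramified $\pi_p$ is simple supercuspidal, this is \cite[Thm.~1.1]{PSS}. The value $5$ of the conductor exponent in that case plays no role for us. That large values should occur for arbitrary ramification was suggested in the introduction of \cite{PSS}. Theorem~\ref{t:global} and Remark~\ref{r:PSS} below also cover the extended form \cite[Thm.~4.4]{PSS} of their result.

The passage from the local to the global bound is that of \cite{PSS} and has the same inputs: the Lapid--Mao formula, Li's bound for $L$-values at $1$, and the non-vanishing of an archimedean Whittaker function. The simplification is in the local theory. We use no result proved in \cite{PSS}.

\subsection{Structure of the paper}
Sect.~\ref{s:local} proves the local bound for supercuspidal representations, and Sect.~\ref{s:general} extends it to other representations. Sect.~\ref{s:global} contains the global argument. Only Sects.~\ref{s:local} and \ref{s:global} are needed for \cite[Thm.~1.1]{PSS}.

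\section{The local Whittaker integral for the newvector}\label{s:local}
\subsection{Basic local notations}
Let $F$ be a non-archimedean local field of characteristic zero, with integers $\OF$, maximal ideal $\p=\varpi\OF$ and $q=|\OF/\p|$. Fix a character $\psi$ of $F$ of conductor $\OF$, and give $\OF$ volume $1$. Let $G=\GSp_4(F)$ be the similitude group of the form $x_1y_4+x_2y_3-x_3y_2-x_4y_1$. Put
\[
 h(a,b,c)=\begin{bsmallmatrix}1&a&b&c\\&1&&b\\&&1&-a\\&&&1\end{bsmallmatrix},\qquad
 x(e)=\begin{bsmallmatrix}1\\&1&e\\&&1\\&&&1\end{bsmallmatrix},\qquad
 t(\gamma)=\begin{bsmallmatrix}\gamma\\&\gamma\\&&1\\&&&1\end{bsmallmatrix},
\]
and let $\bar h(a,b,c)$ be the transpose of $h(a,b,c)$. The matrices $h(a,b,c)$ form the Heisenberg group $H$, with
\[
 h(a,b,c)h(a',b',c')=h(a+a',\,b+b',\,c+c'+ab'-ba').
\]
The group $U=H\,x(F)$ carries the measure $da\,db\,dc\,de$ and the character $\psi_U(h(a,b,c)x(e))=\psi(a+e)$. Conjugation by $t(\gamma)$ fixes $a$ and multiplies $b,c,e$ by $\gamma$. For $m\ge0$, the paramodular group is
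\[
 \K{m}=\Big\{g\in G\cap\begin{bsmallmatrix}\OF&\OF&\OF&\p^{-m}\\\p^m&\OF&\OF&\OF\\\p^m&\OF&\OF&\OF\\\p^m&\p^m&\p^m&\OF\end{bsmallmatrix}:\ \det g\in\OF^\times\Big\}.
\]

Let $(\pi,V)$ be an irreducible, admissible, unitary, generic representation of $G$ with trivial central character. We write $gy$ for $\pi(g)y$. The conductor exponent $n$ is the least $m$ with $V^{\K{m}}\neq0$, and we assume $n\ge1$. Let $K=\K{n}$, let $v\in V^K$ be a unit vector, and put
\[
 \Phi(g)=\langle gv,v\rangle,\qquad h_0=h(\varpi^{-1},0,0).
\]
The function $\Phi$ is bi-invariant under $K$. We use two standard facts.

First, by Roberts and Schmidt \cite[Lemma~4.1.1 and Thm.~7.5.4]{RS}, the space $V^K$ is one-dimensional and the zeta integral of $v$ is the spinor $L$-factor. Explicitly, the $\psi_U$-Whittaker functional $\ell$ can be normalized by $\ell(v)=1$, the function $W(g)=\ell(gv)$ vanishes at $t(\gamma)$ for $\gamma\notin\OF$, and
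\begin{equation}\label{e:RS}
 \sum_{j\ge0}a_jq^{-js}=L(s,\pi),\qquad\text{where }a_j=q^{3j/2}W(t(\varpi^j)).
\end{equation}
Here $L(s,\pi)$ is a product of at most four factors $(1-\alpha_iq^{-s})^{-1}$. It equals $1$ if $\pi$ is supercuspidal \cite[Prop.~3.9]{TB}.

Second, by Lapid and Mao \cite[Prop.~2.3]{LM}, for $y\in V$ the integral of $\langle uy,y\rangle\psi_U^{-1}(u)$ has the same value $J(y)$ over all sufficiently large compact open subgroups of $U$, and $J(y)$ is a constant multiple of $|\ell(y)|^2$. The local Whittaker integral is $J_0(y)=J(y)/\langle y,y\rangle$. Thus
\begin{equation}\label{e:LM}
 J(y)=|\ell(y)|^2J_0(v)\qquad\text{for all }y\in V.
\end{equation}

\subsection{The matrix coefficient on the Heisenberg group}
For $A\in\SL_2(\OF)$, the element ${\rm diag}(1,A,1)\in K$ conjugates $h(a,b,c)$ to $h((a,b)A^{-1},c)$. Also $h(a,b,0)\in K$ for $a,b\in\OF$. Hence
\begin{equation}\label{e:radial}
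 \Phi(h(a,b,c))\ \text{ depends only on $c$ and on }\max(1,|a|,|b|).
\end{equation}
In particular $\Phi(h_0)=\Phi(h_0^{-1})$ is real. Let $H(k,l)$ be the compact open subgroup of $H$ given by $a\in\p^{-k}$, $b\in\p^{-l}$, $c\in\p^{-k-l}$.

\begin{lemma}\label{l:heis}
For all $k,l\ge n$,
\[
 \int_{H(k,l)}\Phi(h)\psi_U^{-1}(h)\,dh=q^n\big(1-\Phi(h_0)\big).
\]
\end{lemma}
\begin{proof}
Fix $c$. Outside $\p^{-1}\times\p^{-1}$, the function $(a,b)\mapsto\Phi(h(a,b,c))$ is invariant under translating $a$ by $\p^{-1}$, by \eqref{e:radial}. This region therefore contributes nothing, and the integral over $a$ and $b$ equals
\begin{equation}\label{e:diff}
 \Phi(h(0,0,c))-\Phi(h(\varpi^{-1},0,c)).
\end{equation}
If $c\in\p^{-n}$, then $h(0,0,c)\in K$ and \eqref{e:diff} equals $1-\Phi(h_0)$. If $c\notin\p^{-n}$, put $r=\varpi^{-1}c^{-1}\in\p^n$. Then
\[
 \bar h(r,0,0)\,h(0,0,c)\,\bar h(r,0,0)^{-1}=h(0,\varpi^{-1},c)\,x(\varpi^{-1}r).
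\]
Both $\bar h(r,0,0)$ and $x(\varpi^{-1}r)$ lie in $K$. So \eqref{e:diff} vanishes, again by \eqref{e:radial}.
\end{proof}

\begin{lemma}\label{l:gap}
We have $1-\Phi(h_0)\ge1/16$.
\end{lemma}
\begin{proof}
Let $H_m$ and $\bar H_m$ be the groups of matrices $h(a,b,c)$ and $\bar h(a,b,c)$ that lie in $\K{m}$. Let $M\subset K$ be the group of elements of $\GSp_4(\OF)$ that are block diagonal of type $(1,2,1)$. Row reduction gives
\begin{equation}\label{e:gauss}
 \K{m}=H_m\,\bar H_m\,M\,H_m\qquad(m\ge0).
\end{equation}
Indeed, let $g\in\K{m}$, and let $(r,a,b,c)$ be the first row of $g^{-1}$. If $g_{11}\in\p$, then left multiplication by $h(a,b,c)\in H_m$ replaces $g_{11}$ by the unit $1+(1-r)g_{11}$. Once $g_{11}$ is a unit, an element of $\bar H_m$ clears the rest of the first column and leaves an element of $MH_m$.

Now let $\delta(g)=\|gv-v\|$ and $\delta_0=\delta(h_0)$, so that $\delta_0^2=2-2\Phi(h_0)$. The function $\delta$ vanishes on $K$ and satisfies $\delta(gg')\le\delta(g)+\delta(g')$. It is at most $\delta_0$ on each of the sets
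\begin{align*}
 X&=\{h(a,b,c):\ a,b\in\p^{-1},\ c\in\p^{-n}\},\\
 \bar X&=\{\bar h(a,b,c):\ a,b\in\p^{n-1},\ c\in\p^{n}\}.
\end{align*}
For $X$ this follows from \eqref{e:radial}, and $\bar X$ is the conjugate of $X$ by
$\begin{bsmallmatrix}&&&-\varpi^{-n}\\&1\\&&1\\\varpi^n\end{bsmallmatrix}\in K$.

If $n\ge2$, let $C=\eta\K{n-2}\eta^{-1}$, where $\eta={\rm diag}(\varpi^{-1},1,1,\varpi)$. By \eqref{e:gauss} we have $C=X\bar XMX$.

If $n=1$, let $C=\K{0}$. Then $H_0\subset K$, and transposing the identity
\[
 h(a,b,c)=h(a,b,0)\,h(1,0,0)\,h(0,c,0)\,h(-1,-c,0)
\]
shows that $\bar H_0\subset\bar X\bar X\bar X\bar X$. By \eqref{e:gauss} we have $C\subset K\bar X\bar X\bar X\bar XK$.

In both cases $\delta\le4\delta_0$ on the compact group $C$. The minimality of $n$ gives $V^C=0$, so $\Phi$ has mean $0$ on $C$, and $\delta^2=2-2\,{\rm Re}\,\Phi$ has mean $2$. Hence $16\delta_0^2\ge2$, which is the assertion.
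\end{proof}

\subsection{Supercuspidal representations}
\begin{proposition}\label{p:sc}
If $\pi$ is supercuspidal, then
\[
 J_0(v)=\frac{q^n(1-\Phi(h_0))}{1-q^{-1}}\ge\frac{q^n}{16}.
\]
\end{proposition}
\begin{proof}
The restriction of $\Phi$ to $U$ has compact support, so
\[
 f(e)=\int_H\Phi(h\,x(e))\psi_U^{-1}(h)\,dh
\]
is a Schwartz function on $F$. For $\gamma\neq0$, conjugation by $t(\gamma)$ and \eqref{e:LM} give
\[
 \int_Ff(e)\psi(-\gamma e)\,de=|\gamma|^{-3}J(t(\gamma)v)=|\gamma|^{-3}\,|W(t(\gamma))|^2J_0(v).
\]
By \eqref{e:RS} with $L(s,\pi)=1$, this is $J_0(v)$ for $\gamma\in\OF^\times$ and $0$ otherwise. Fourier inversion gives $f(0)=(1-q^{-1})J_0(v)$. Now apply Lemmas \ref{l:heis} and \ref{l:gap}.
\end{proof}

\section{Arbitrary ramification}\label{s:general}
We keep the notation of Sect.~\ref{s:local} and write $t=t(\varpi)$. In place of compact support we assume that, for some $\theta<1/2$ and all $y,y'\in V$,
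\begin{equation}\label{e:decay}
 \langle t^jy,y'\rangle=O(q^{(\theta-3/2)j})\qquad\text{as }j\to+\infty.
\end{equation}
Implied constants in this section may depend on everything except $j$; they do not enter the final bound. A tempered $\pi$ satisfies \eqref{e:decay} for every $\theta>0$. Indeed, its matrix coefficients are dominated by Harish-Chandra's function $\Xi$, and $\Xi(t^j)=O(j^dq^{-3j/2})$ for some $d$ \cite[Lemme~II.1.1]{Wa}.

\begin{proposition}\label{p:general}
If \eqref{e:decay} holds, then
\[
 J_0(v)=\frac{q^n(1-\Phi(h_0))}{(1-q^{-1})\sum_{j\ge0}|a_j|^2q^{-j}}\ge(1-q^{\theta-1/2})^8\,\frac{q^n}{16}.
\]
\end{proposition}
\begin{proof}
Let $z_j$ be the average of $t^jv$ over $Y=\{h(0,b,c)x(e):b,c,e\in\OF\}$, so that $z_0=v$. Let $\Gamma\subset K$ be the principal congruence subgroup of level $\p^n$ in $\GSp_4(\OF)$, and let $\Gamma^-$ consist of its elements with upper right $2\times2$ block zero. Then $Y\Gamma=Y\Gamma^-$ is a compact open subgroup, and $\Gamma^-$ fixes $t^jv$ for $j\ge0$. So $z_j$ is the orthogonal projection of $t^jv$ onto the finite-dimensional space $V^{Y\Gamma}$. By \eqref{e:decay}, and because $\psi_U$ is trivial on $Y$,
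\begin{equation}\label{e:zj}
 \|z_j\|=O(q^{(\theta-3/2)j}),\qquad \ell(z_j)=q^{-3j/2}a_j.
\end{equation}
Hence $a_j=O(q^{\theta j})$, so that $|\alpha_i|\le q^\theta$ by \eqref{e:RS}, and
\[
 \sum_j|a_j|^2q^{-j}\le\Big(\sum_j|a_j|q^{-j/2}\Big)^2\le(1-q^{\theta-1/2})^{-8}.
\]
In view of Lemma~\ref{l:gap}, it remains to prove the formula for $J_0(v)$.

For $y\in V$ put
\[
 D_{k,l}(y)=\int_{H(k,l)}\langle hy,y\rangle\psi_U^{-1}(h)\,dh,\qquad
 D(y)=\limsup_{k\to\infty}\,\limsup_{l\to\infty}D_{k,l}(y).
\]
We have $D_{k,l}(y)={\rm vol}(H(k,l))\,\|P_{k,l}y\|^2$, where $P_{k,l}$ is the projection onto the $\psi_U$-eigenspace of $H(k,l)$. So $\sqrt D$ is a seminorm with values in $[0,\infty]$. Since $t^{-1}H(k,l)t=H(k,l+1)$, we also have $D(ty)=q^{-2}D(y)$.

Fix $j$, take $k$ and $l-k$ large, and set
\[
 f(e)=\int_{H(k,l)}\langle h\,x(e)z_j,z_j\rangle\psi_U^{-1}(h)\,dh.
\]
As $z_j$ is fixed by $x(\OF)$ and $t(\OF^\times)$, this depends only on $\max(1,|e|)$. Computing $J(z_j)$ on the large subgroup $H(k,l)x(\p^{k-l})$ of $U$, we find
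\[
 J(z_j)=f(0)-f(\varpi^{-1}).
\]
Let $z_j^+$ be the average of $z_j$ over $x(\p^{-1})$. This averaging is an orthogonal projection commuting with $P_{k,l}$, so
\[
 D_{k,l}(z_j^+)=q^{-1}f(0)+(1-q^{-1})f(\varpi^{-1})=D_{k,l}(z_j)-(1-q^{-1})J(z_j).
\]
The vector $z_{j+1}$ is the average of $tz_j^+$ over $h(0,\OF,\OF)$, so these two vectors have the same image under $P_{k,l}$. Therefore $D(z_{j+1})=q^{-2}D(z_j^+)$. Together with \eqref{e:LM} and \eqref{e:zj}, this gives
\begin{equation}\label{e:rec}
 q^{2j}D(z_j)=(1-q^{-1})\,|a_j|^2q^{-j}J_0(v)+q^{2j+2}D(z_{j+1}).
\end{equation}

By Lemma~\ref{l:heis}, $D(z_0)=q^n(1-\Phi(h_0))$. So every $D(z_j)$ is finite by \eqref{e:rec}, and $\sqrt D$ is a finite seminorm on the finite-dimensional span of the $z_j$. It follows that $q^{2j}D(z_j)=O(q^{2j}\|z_j\|^2)$, which tends to $0$ by \eqref{e:zj}. Summing \eqref{e:rec} over $j\ge0$ gives the formula.
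\end{proof}

\section{Lower bounds for sup-norms of newforms}\label{s:global}
\subsection{Basic global notations}
Let $\pi\simeq\otimes_v\pi_v$ be a globally generic, irreducible, unitary, cuspidal automorphic representation of $\GSp_4(\A)$ with trivial central character and conductor $N=\prod_pp^{n_p}$. Let $\phi=\otimes_v\phi_v\in\pi$, where each $\phi_p$ is a newvector. Let $S$ consist of $\infty$ and the primes dividing $N$. We use Tamagawa measures, so that $U(\Q)\bs U(\A)$ has volume $1$. We define $\psi_U$ as before, from the character $\psi$ of $\Q\bs\A$ with $\psi_\infty(x)=e^{-2\pi ix}$; this agrees with the character $\psi_U$ of \cite{CI,PSS}. Put
\[
 W_\phi(g)=\int_{U(\Q)\bs U(\A)}\phi(ug)\psi_U^{-1}(u)\,du=\prod_vW_v(g_v).
\]

\subsection{The global inputs}\label{s:inputs}
The Lapid--Mao formula is the identity
\begin{equation}\label{e:LMglobal}
 \frac{|W_\phi(1)|^2}{\langle\phi,\phi\rangle}=2^{-c}\,\frac{\zeta^S(2)\zeta^S(4)}{L^S(1,\pi,\Ad)}\prod_{v\in S}J_0(\phi_v),\qquad c\in\{1,2\},
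\end{equation}
where $J_0(\phi_\infty)$ is defined in \cite[Sect.~2.5]{LM} and depends only on $\pi_\infty$ and $\phi_\infty$. Furusawa and Morimoto proved \eqref{e:LMglobal} for tempered $\pi$, and proved that $\pi$ is tempered if $\pi_\infty$ is in the discrete series \cite[Thm.~6.3 and Cor.~8.1]{FM}.

Next, we have
\begin{equation}\label{e:Li}
 |L^S(1,\pi,\Ad)|\ll_{\pi_\infty,\eps}N^\eps.
\end{equation}
This comes from Li's theorem \cite[Thm.~2]{Li}: an entire $L$-function of finite order, fixed degree and analytic conductor $\mathfrak C$, with the usual functional equation and an Euler product converging absolutely for ${\rm Re}(s)>1$, is $O_\eps(\mathfrak C^\eps)$ at $s=1$. One applies it to $L(s,\Pi,{\rm Sym}^2)$, where $\Pi$ is the transfer of $\pi$ to $\GL_4$ \cite{CKPSS}; for the analytic properties see \cite{Shahidi,GS,Gr,He}. The conductor of this $L$-function is at most that of $\Pi\times\Pi$, hence at most $N^8$. Removing the Euler factors at $p\mid N$ costs at most $\prod_{p\mid N}2^{10}\ll_\eps N^\eps$.

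Finally, suppose that $\pi_\infty$ is in the discrete series. Being generic, it is then a large discrete series. As in \cite{PSS}, the lowest weight vector is the vector in the minimal ${\rm U}(2)$-type specified in \cite[Sect.~1.1]{CI}. It is determined by $\pi_\infty$ up to scalars. It satisfies $W_\infty(1)\neq0$, by the formula of Oda and Moriyama recalled there.

\subsection{The lower bound}
Define the compact set
\[
 \F_N=\{h(a,0,0)h(0,b,c)x(e):\ 0\le a,b,e\le1,\ 0\le c\le1/N\}\subset U(\R).
\]

\begin{theorem}\label{t:global}
Assume that \eqref{e:LMglobal} holds and that $W_\infty(1)\neq0$. Then
\[
 \sup_{g\in U(\Q)\bs U(\A)}\frac{|\phi(g)|}{\langle\phi,\phi\rangle^{1/2}}
 =\sup_{g\in\F_N}\frac{|\phi(g)|}{\langle\phi,\phi\rangle^{1/2}}
 \gg_{\pi_\infty,\phi_\infty,\eps}N^{1/2-\eps}.
\]
\end{theorem}
\begin{proof}
We claim that $J_0(\phi_p)\ge\kappa p^{n_p}$ for all $p\mid N$, with an absolute constant $\kappa>0$. For supercuspidal $\pi_p$ this is Proposition~\ref{p:sc}, and for tempered $\pi_p$ it is Proposition~\ref{p:general}.

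For non-tempered $\pi_p$, which do not occur in Theorem~\ref{t:main}, we use the bound towards the Ramanujan conjecture in \cite[Sect.~10]{CKPSS}. It says that $\pi_p$, viewed as a representation of $\SO_5(\Q_p)$, is induced from a tempered representation of a Levi subgroup twisted by characters $|\det|^{b_i}$ with $|b_i|\le\beta=\frac12-\frac1{17}$. The image of $t$ in $\SO_5$ is ${\rm diag}(p,1,1,1,p^{-1})$, so the standard estimate for induced representations bounds the matrix coefficients at $t^j$ by $O(p^{\beta j}\Xi(t^j))$. Thus \eqref{e:decay} holds with $\theta=\frac12-\frac1{18}$, and the claim follows from Proposition~\ref{p:general}.

Since $W_v(1)\neq0$ at every place, the left side of \eqref{e:LMglobal} is non-zero. Hence $J_0(\phi_\infty)\neq0$. By \eqref{e:LMglobal}, \eqref{e:Li} and the claim,
\[
 \sup_{g\in U(\A)}\frac{|\phi(g)|^2}{\langle\phi,\phi\rangle}
 \ge\frac{|W_\phi(1)|^2}{\langle\phi,\phi\rangle}
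 \ge\frac{|J_0(\phi_\infty)|}{4\,|L^S(1,\pi,\Ad)|}\prod_{p\mid N}\kappa p^{n_p}
 \gg_{\pi_\infty,\phi_\infty,\eps}N^{1-2\eps}.
\]

It remains to compare the two suprema. By strong approximation, every value of $\phi$ on $U(\A)$ is taken on $U(\R)$. There $\phi$ is left invariant under the elements $h(a,b,c)x(e)$ with $a,b,e\in\Z$ and $c\in N^{-1}\Z$. Using them to adjust $a$, $e$, $b$ and $c$, in this order, we can move any point of $U(\R)$ into $\F_N$.
\end{proof}

By Sect.~\ref{s:inputs}, both hypotheses hold when $\pi_\infty$ is in the discrete series and $\phi_\infty$ is the lowest weight vector. This proves Theorem~\ref{t:main}.

\begin{remark}\label{r:PSS}
The extended statement \cite[Thm.~4.4]{PSS} assumes \eqref{e:LMglobal}. It also allows primes with $n_p=1$, and a spherical vector in a principal series at infinity. Theorem~\ref{t:global} puts no condition on the finite places. For the spherical vector, $W_\infty(1)\neq0$ is stated in \cite[Sect.~1.1]{CI}. The proof in \cite{PSS} depends on this statement as well, since the constant $J_\infty$ there is a multiple of $|W_\infty(1)|^2$. We have not verified it for principal series, and for that reason we have made it an explicit hypothesis. Theorem~\ref{t:main} is not affected by this.
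\end{remark}

\end{document}
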